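\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Finite lifetime of closed universes in two space dimensions:\\ the case without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
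\maketitle

\begin{abstract}
We prove that a globally hyperbolic $2+1$ dimensional spacetime with a spherical Cauchy surface has finite lifetime if its principal pressures are non-negative and their sum dominates a fixed positive multiple of the energy density. We assume no symmetry, no smallness and no equation of motion for the matter. The lifetime is bounded explicitly in terms of the geometry of one Cauchy surface. This proves the finite lifetime form of the $2+1$ dimensional closed universe recollapse conjecture for massless kinetic matter and for radiation fluids. The theorem also allows a conserved rest mass below a sharp threshold, and it applies to a class of $3+1$ dimensional spacetimes with a single Killing field.
\end{abstract}

\section{Introduction}\label{sec intro}

\subsection{Objective}

The closed universe recollapse conjecture \cite{BGT} predicts that a universe with spherical spatial topology and ordinary matter cannot expand forever. In the form stated by G. Burnett \cite{Bu}, it concerns spacetimes with Cauchy surfaces $S^3$ or $S^2\times S^1$ which satisfy the dominant energy condition and have non-negative pressures. It asserts that they have \emph{finite lifetime}, meaning that the lengths of all timelike curves have a common upper bound.

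The positive results that we know of in the literature rest on symmetry, or on closeness to a symmetric solution. X. Lin and R. Wald \cite{LW} treated the homogeneous Bianchi IX models. Burnett \cite{Bu} treated spherical symmetry, with a bound computable from the initial data. In these works the geometry depends on at most one space variable. The singularity theorems do not use symmetry, but they give less. Hawking's theorem needs a Cauchy surface which is already contracting. The Hawking--Penrose theorem and its recent rigid version \cite{Bar} produce one incomplete geodesic, in an unspecified time direction.

In $2+1$ dimensions the question was taken up by D. Fajman \cite{Fa}. Here dust on $S^2$ can expand forever, so the pressure has to play a role. Fajman considered massless collisionless matter, radiation fluids and massless scalar fields. He proved recollapse for homogeneous isotropic data on $S^2$ and for open sets of nearby data, and he proposed a recollapse conjecture for massless matter in this dimension.

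In this article we prove the finite lifetime form of this conjecture for the first two models and for arbitrary initial data. It follows from a geometric theorem whose hypotheses are pointwise inequalities on the Einstein tensor. The theorem is a Lorentzian counterpart, under a sectional curvature condition, of Hamilton's pinching conjecture for Riemannian three-manifolds (see \cite{Lo}, \cite{LT}).

\subsection{Basic notation and statement of the main result}

Let $(M,g)$ be a smooth, connected, time-oriented and globally hyperbolic spacetime of signature $(-,+,+)$. We identify the Einstein tensor $G=\Ric-\frac12\Scal\, g$ with the stress-energy tensor. For a future unit timelike vector $n$ and an orthonormal basis $e_1,e_2$ of $n^\perp$, the energy density and the sum of the pressures are
$$
\rho(n):=G(n,n),\qquad P(n):=G(e_1,e_1)+G(e_2,e_2).
$$
Our first hypothesis is that the pressures are non-negative:
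\begin{equation}\label{H1}
G(e,e)\geq 0\quad\text{for every spacelike vector } e.
\end{equation}
The second is that, for some constant $\Lambda\geq1$,
\begin{equation}\label{H2}
\rho(n)\leq \Lambda P(n)-g(Y,n)\quad\text{for every future unit timelike vector } n.
\end{equation}
Here $Y$ is a smooth divergence-free vector field which is future causal or zero at each point. It represents a current of rest mass, and $Y=0$ for massless matter.

Let $\Sigma$ be a compact smooth spacelike Cauchy surface with future unit normal $\nu$. We write $h$, $k$, $K$, $D$ and $\chi$ for its induced metric, second fundamental form, Gauss curvature, diameter and Euler characteristic. The total rest mass is
$$
m:=-\int_\Sigma g(Y,\nu)\,dA\geq 0.
$$

\begin{theorem}\label{thm main}
Suppose that \eqref{H1} and \eqref{H2} hold and that
$$
\mu:=\frac{2\pi\chi-m}{\Lambda}>0.
$$
Let $\kappa>0$ be such that $-\kappa h\leq k\leq\kappa h$ and $K\geq-\kappa^2$ on $\Sigma$. Then every timelike curve in $M$ has length at most
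\begin{equation}\label{eq bound}
\kappa^{-1}\exp\big(C\mu^{-5}e^{6\kappa D}\big),
\end{equation}
where $C$ is a universal constant.
\end{theorem}

If $\rho(\nu)\geq0$, the condition on $K$ follows from the condition on $k$ by the Gauss equation. The theorem has the following consequences, which are proved in section \ref{sec conclusion}.

\begin{corollary}\label{cor matter}
Suppose that $\Sigma$ is a two-sphere. Then $(M,g)$ has finite lifetime if its matter is of one of the following types.
\begin{itemize}
\item[(i)] Massless particles described by a non-negative distribution function, with or without collisions.
\item[(ii)] A perfect fluid with energy density $\epsilon\geq0$ and pressure $p=w\epsilon$, where $w>0$ is a constant. Radiation is the case $w=1/2$.
\item[(iii)] A perfect fluid with $p\geq0$ and $0\leq\epsilon\leq\varrho+cp$, where $c\geq 0$ is a constant and $\varrho\geq0$ is a conserved rest mass density of total mass less than $4\pi$.
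\end{itemize}
\end{corollary}

\begin{corollary}\label{cor 3+1}
Suppose that $\Sigma$ is a two-sphere, and let $\lambda>0$ be a smooth function on $M$. Suppose that the $3+1$ dimensional spacetime $(M\times S^1,\,g+\lambda^2d\theta^2)$ has non-negative pressures. If $\lambda$ is constant, or if the timelike sectional curvatures are non-positive, then this spacetime has finite lifetime.
\end{corollary}

\begin{remark}
The condition $\mu>0$ is sharp. The metric $-dt^2+r(t)^2g_{S^2}$ describes a perfect fluid with $\epsilon=(1+\dot r^2)/r^2$ and $p=-\ddot r/r$. The choices $r=1$ and $r=ct$ give dust universes of infinite lifetime, with any mass $m=4\pi(1+\dot r^2)\geq4\pi$.

An exponential dependence on $1/\mu$ is also unavoidable. Take $p=w\epsilon$ with $w\leq1/2$, and $r(0)=\dot r(0)=1$. Then $\mu=8\pi w$ and $\dot r^2=2r^{-2w}-1$, so the expansion lasts for a time at least $2^{1/(2w)}-1$. We do not claim that the dependence on $\kappa D$ is optimal.
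\end{remark}

\begin{remark}
We do not prove that a maximal surface exists, and we do not describe how the spacetime ends. For a fluid, the smooth development may end at a shock. A massless scalar field satisfies \eqref{H1} and \eqref{H2} when its gradient is everywhere causal or zero. Otherwise it violates \eqref{H1}, and this case of Fajman's conjecture is not settled here.
\end{remark}

\subsection{Sketch of the proof}

Let $\tau$ be the Lorentzian distance from $\Sigma$. Suppose for a moment that its level surfaces $\{\tau=t\}$ are smooth, compact and convex. Condition \eqref{H1} says that tidal forces are attractive, so $0\leq k\leq h/t$ on these surfaces. Let $A(t)$ be the area and $H(t)=\int\tr k\,dA$. Then
\begin{equation}\label{eq model}
t\frac{d}{dt}\Big(\frac{A}{t^2}+\frac Ht\Big)=2\int\Big(\det k-\frac1{t^2}\Big)dA-\int P\,dA\leq-\int P\,dA.
\end{equation}
By the Gauss--Bonnet formula, $\int\rho\,dA=2\pi\chi+\int\det k\,dA\geq2\pi\chi$. Thus \eqref{H2} gives $\int P\,dA\geq\mu$. The positive quantity $A/t^2+H/t$ then decreases at least like $-\mu\log t$, which bounds $t$.

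None of the three assumed properties is available. The function $\tau$ has a cut locus, and its level sets need not be convex. They need not be compact either, since one part of the universe may end long before another.

To deal with smoothness and convexity we use two functions. The function $\tau^2/2$ has a lower Hessian bound. A function $b$, built from the distances to points in the far future, has an upper Hessian bound. Where their gradients point in nearly the same direction, the level surfaces of a smoothing of $b$ are almost convex, and Bochner's formula bounds $\int\det k\,dA$ by nearly $A/t^2$. On open Riemannian three-manifolds of non-negative curvature, this combination of two smoothings, a determinant comparison and Bochner's formula is due to Q. Hu \cite{Hu}; see also \cite{Pe} and \cite{Xu}. The function $b$ is a finite version of the convex exhaustion of Cheeger and Gromoll \cite{CG}. For Lorentzian Busemann functions we refer to \cite{BEMG} and \cite{Mi}.

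The additional difficulties in our problem are the lack of completeness and the need for a bound in terms of the initial data. Under our curvature condition, the absence of observer horizons is known for future complete spacetimes (\cite{EG}, \cite{GL}). We prove a Harnack inequality on $\Sigma$ which needs no completeness. It shows that one very long maximizing geodesic forces all normal geodesics to exist for a long time. A pigeonhole argument on $\Sigma$ then selects a long interval of times on which the two gradients are close.

Section \ref{sec tools} collects the tools from comparison geometry. Section \ref{sec harnack} proves the Harnack inequality. In section \ref{sec init} we select the time interval and construct the foliation. Section \ref{sec levels} estimates its leaves, and section \ref{sec conclusion} proves the rigorous form of \eqref{eq model} and concludes.

\section{Basic tools}\label{sec tools}

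The hypotheses and the number $\mu$ are invariant under constant rescaling of $g$, with $Y$ rescaled accordingly. Until the proof of theorem \ref{thm main} is complete we assume its hypotheses, with
$$
\kappa=1.
$$
The letter $C$ denotes universal constants. We write $X^\flat=g(X,\cdot)$, and we fix an auxiliary Riemannian metric $\bar g$ on $M$.

\subsection{Curvature identities}

We use the convention in which $\Ric(n,n)=\sum_i\Rm(e_i,n,n,e_i)$. In three dimensions, for an orthonormal frame $n,e_1,e_2$ with $n$ timelike,
\begin{equation}\label{eq G}
G(n,n)=\Rm(e_1,e_2,e_2,e_1),\qquad G(e_2,e_2)=\Rm(e_1,n,n,e_1).
\end{equation}
Hence $\Ric(n,n)=P(n)$ and $\Scal=2(\rho-P)$. Moreover \eqref{H1} is equivalent to
\begin{equation}\label{eq tidal}
\Rm(X,n,n,X)\geq0\quad\text{for all timelike $n$ and all } X\perp n,
\end{equation}
that is, to non-positive timelike sectional curvature.

On any closed spacelike surface with future unit normal $n$ we again write $h$, $k$, $K$, with $k(X,X')=g(\nabla_Xn,X')$. For smooth functions $\varphi$ on $M$ and $f$ on the surface,
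\begin{gather}
K=\rho(n)-\det k,\qquad \Hess_h\varphi=\Hess\varphi+n(\varphi)\,k\quad\text{on tangent vectors},\label{eq gauss}\\
\int\det(\Hess_hf)\,dA=\frac12\int K|\nabla f|^2\,dA.\label{eq bochner}
\end{gather}
The last identity is the integrated Bochner formula.

Consider a foliation by closed spacelike surfaces $\Sigma_t$ with lapse $N$. Along the normal flow, $\partial_t\,dA=N\tr k\,dA$ and $\partial_t\tr k=\Delta N-N(|k|^2+P)$. So the area $A(t)$ and the total mean curvature $H(t)=\int_{\Sigma_t}\tr k\,dA$ satisfy
\begin{equation}\label{eq variation}
A'=\int_{\Sigma_t}N\tr k\,dA,\qquad H'=\int_{\Sigma_t}N(2\det k-P)\,dA.
\end{equation}

\subsection{The distance functions}

We use the following standard consequences of global hyperbolicity (\cite{BEE}, \cite[Chapter 14]{ON}, \cite[Theorem 2.1]{Mi}). The Lorentzian distance $d(x,y)$ is finite and continuous. It is positive exactly when $y\in I^+(x)$, and is then the length of a timelike geodesic. The sets $J^+(\Sigma)\cap J^-(q)$ are compact, and a future inextendible causal curve leaves every compact set.

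On $J^+(\Sigma)$ the function $\tau(x):=\max_{y\in\Sigma}d(y,x)$ is continuous, and
\begin{equation}\label{eq triangle}
\tau(q)\geq\tau(x)+d(x,q)\quad\text{for } q\in J^+(x).
\end{equation}
Let $\gamma_y(s)=\exp_y(s\nu)$ be the normal geodesic issuing from $y\in\Sigma$. Every $x\in I^+(\Sigma)$ equals $\gamma_y(\tau(x))$ for at least one $y$. We call each such vector $u=\dot\gamma_y(\tau(x))$ an \emph{arrival direction} at $x$. The sets
$$
Z_s:=\{y\in\Sigma\ :\ \gamma_y\text{ is defined on }[0,s]\text{ and }\tau(\gamma_y(s))=s\}
$$
decrease with $s$. The set $Z_s$ is non-empty as soon as $\tau$ takes a value $\geq s$.

A maximizing normal geodesic has no focal point before its endpoint. Since $P\geq0$ and $\tr k\leq2$ on $\Sigma$, Raychaudhuri's equation bounds the Jacobian of $(y,s)\mapsto\gamma_y(s)$ along it by $(1+s)^2$. Since $K\geq-1$, the area of $\Sigma$ is at most $2\pi e^D$. Therefore
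\begin{equation}\label{eq volume}
\Vol\{0<\tau\leq t\}\leq Ce^Dt^3\quad\text{for } t\geq1.
\end{equation}

\subsection{Hessian comparison}

An \emph{upper support} of a continuous function $f$ at $x$ is a smooth function $\varphi\geq f$, defined near $x$, with $\varphi(x)=f(x)$. Lower supports are defined in the same way. Derivatives of a support are always taken at the point of contact.

We use two elementary facts. A continuous function which has at every point an upper support, with locally bounded differentials, is locally Lipschitz with the same bound. A continuous function of one variable which has at every point $s$ an upper support with $\varphi''\leq c(s)$, where $c$ is continuous, satisfies $f''\leq c$ in the sense of distributions.

\begin{lemma}\label{lem support}
Let $c:[0,1]\to M$ be a maximizing timelike geodesic from $o$ to $x$, future or past directed. Let $\ell$ be its length and $W$ its unit tangent. Then half the squared Lorentzian distance between $o$ and a variable point has a lower support $\varphi$ at $x$ with
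$$
d\varphi=-\ell\,W^\flat,\qquad \Hess\varphi\geq-g.
$$
\end{lemma}

\begin{proof}
Extend a small vector $X\in T_xM$ by parallel transport along $c$. Let $L(X)$ be the length of the timelike curve $s\mapsto\exp_{c(s)}(sX)$. Then $\varphi(\exp_xX):=\frac12L(X)^2$ is a lower support. Write $X=\alpha W+X^\perp$ with $\alpha=-g(W,X)$. The variation formulas and \eqref{eq tidal} give, at $\sigma=0$,
$$
\frac{d}{d\sigma}L(\sigma X)=\alpha,\qquad
\frac{d^2}{d\sigma^2}L(\sigma X)=-\frac{|X^\perp|^2}{\ell}+\ell\int_0^1s^2\Rm(X^\perp,W,W,X^\perp)\,ds\geq-\frac{|X^\perp|^2}{\ell}.
$$
Thus $d\varphi(X)=\ell\alpha$ and $\Hess\varphi(X,X)\geq\alpha^2-|X^\perp|^2=-g(X,X)$.
\end{proof}

We apply the lemma in two ways. First, for each arrival direction $u$ at $x\in I^+(\Sigma)$, the function $F:=\tau^2/2$ has a lower support at $x$ with
\begin{equation}\label{eq support F}
d\varphi=-\tau u^\flat,\qquad \Hess\varphi\geq-g.
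\end{equation}
Second, for $p\in Z_S$ and $q=\gamma_p(S)$, we define
$$
B_q(x):=\frac{S^2-d(x,q)^2}{2S}.
$$
We have $B_q\leq S/2$, with equality exactly outside $I^-(q)$. Let $x\in J^+(\Sigma)\cap I^-(q)$ and $\ell=d(x,q)$. By \eqref{eq triangle}, $\ell\leq S-\tau(x)$, so
\begin{equation}\label{eq B lower}
B_q(x)\geq\tau(x)-\frac{\tau(x)^2}{2S}\geq0.
\end{equation}
Let $v$ be the initial unit tangent of a maximizing geodesic from $x$ to $q$. Then $B_q$ has an upper support at $x$ with
\begin{equation}\label{eq support B}
d\varphi=-\frac{\ell}{S}\,v^\flat,\qquad \Hess\varphi\leq\frac gS.
\end{equation}
In particular $B_q$ is concave along timelike geodesics in $J^+(\Sigma)\cap I^-(q)$.

For fixed $q$, the differentials in \eqref{eq support B} are $\bar g$-bounded. Indeed, the geodesics $s\mapsto\exp_x(s\ell v)$, $0\leq s\leq1$, lie in the compact set $J^+(\Sigma)\cap J^-(q)$. Suppose that $|\ell v|_{\bar g}\to\infty$ along a sequence. The normalized vectors subconverge to a non-zero causal vector, whose geodesic leaves this compact set at a finite parameter. Nearby geodesics do the same, which is a contradiction.

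\subsection{Smoothing}

We use a variant of the convolution of Greene and Wu \cite{GW}. Let $\Kcal$ be a compact subset of an open set $O\subset M$. Choose compactly supported vector fields $X_1,\dots,X_l$ which span $TM$ near $\Kcal$. For $z\in\RR^l$, let $\Psi_z$ be the time-one flow of $\sum z_iX_i$. Let $\eta_\vep\geq0$ be a smooth function on $\RR^l$ with integral one and support in $\{|z|\leq\vep\}$. Put
$$
f_\vep(x):=\int f(\Psi_z(x))\,\eta_\vep(z)\,dz.
$$

\begin{lemma}\label{lem smoothing}
Let $f$ be locally Lipschitz on $O$. Suppose that at every point it has an upper support with $\Hess\varphi\leq cg$, where $c$ is a constant. For small $\vep$, the function $f_\vep$ is smooth near $\Kcal$. On $\Kcal$ it converges uniformly to $f$ as $\vep\to0$, and
$$
df_\vep=\int\Psi_z^*(df)\,\eta_\vep(z)\,dz,\qquad \Hess f_\vep\leq cg+c'\vep\,\bar g,
$$
where $c'$ does not depend on $\vep$.
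\end{lemma}

\begin{proof}
For $x$ near $\Kcal$ and small $z$, the map $z\mapsto\Psi_z(x)$ is a submersion. A change of variables therefore writes $f_\vep$ as the integral of $f$ against a smooth kernel. For the same reason $f$ is differentiable at $\Psi_z(x)$ for almost every $z$, and the formula for $df_\vep$ follows by dominated convergence.

The map $\Psi_z$ differs from the identity by $O(|z|)$ in $C^2$, and the differentials of the supports are bounded near $\Kcal$. Hence $f\circ\Psi_z$ has upper supports with Hessian at most $cg+c'|z|\bar g$. The resulting distributional inequality along each geodesic is preserved by integration in $z$.
\end{proof}

\section{The Harnack inequality on the initial surface}\label{sec harnack}

In this section we fix $S\geq1$, a point $p\in Z_S$ and $q=\gamma_p(S)$. We set
$$
\psi:=B_q|_\Sigma,\qquad\text{so that}\qquad 0\leq\psi\leq S/2,\quad\psi(p)=0.
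$$

\subsection{The gradient estimate}

At a point $y\in\Sigma\cap I^-(q)$, we call a \emph{slope} the restriction $\xi$ to $T_y\Sigma$ of any of the differentials $d\varphi$ in \eqref{eq support B}. Since $\ell\leq S$,
\begin{equation}\label{eq normal}
0<\nu(\varphi)=\sqrt{\ell^2/S^2+|\xi|^2}\leq\sqrt{1+|\xi|^2}.
\end{equation}
By \eqref{eq gauss} and $k\leq h$, the restriction of $\varphi$ is an upper support of $\psi$ with
\begin{equation}\label{eq psi}
d\varphi=\xi,\qquad \Hess_h\varphi\leq(2+|\xi|)\,h.
\end{equation}
At a point $y\notin I^-(q)$ we define the slope to be $\xi=0$. There the constant $S/2$ is an upper support satisfying \eqref{eq psi}.

\begin{proposition}\label{prop harnack}
For every $y\in\Sigma$ and every slope $\xi$ at $y$,
$$
1+\psi(y)\leq e^{3\dist_h(y,p)},\qquad |\xi|\leq3\big(1+\psi(y)\big),\qquad |\xi|^2\leq\big(10+6\psi(y)\big)\psi(y).
$$
\end{proposition}

\begin{proof}
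Let $\Theta$ be the supremum of $|\xi|/(1+\psi(y))$ over all points and slopes. It is finite, because the differentials in \eqref{eq support B} are bounded.

Fix $y$ and a slope $\xi\neq0$, and put $c=2+\Theta(1+\psi(y))$. On the set $\{\psi\leq\psi(y)\}$ the supports in \eqref{eq psi} have Hessian at most $ch$. Follow the unit speed geodesic $y(s)$ of $\Sigma$ which starts at $y$ in the direction $-\xi$. For small $s>0$ we have $\psi(y(s))<\psi(y)$. Up to the first return to the value $\psi(y)$, if there is one,
$$
0\leq\psi(y(s))\leq\psi(y)-|\xi|s+\frac c2s^2.
$$
So no return occurs before $s=2|\xi|/c$. Taking $s=|\xi|/c$, we obtain
\begin{equation}\label{eq slope}
|\xi|^2\leq2c\,\psi(y)=4\psi(y)+2\Theta\,\psi(y)\big(1+\psi(y)\big).
\end{equation}
Divide by $(1+\psi(y))^2$ and take the supremum. This gives $\Theta^2\leq1+2\Theta$, so $\Theta\leq3$. The second inequality follows, and so does the third by \eqref{eq slope}. Finally $\log(1+\psi)$ is $3$-Lipschitz and vanishes at $p$, which is the first inequality.
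\end{proof}

\subsection{Existence of the normal geodesics}

\begin{proposition}\label{prop existence}
Let $s_0\geq1$ and suppose that $S\geq10e^{3D}s_0$. Then every normal geodesic $\gamma_y$ is defined on $[0,s_0]$ and lies in $I^-(q)$ on this interval. For every slope $\xi$ at $y$,
\begin{equation}\label{eq B upper}
B_q(\gamma_y(s))\leq\psi(y)+s\sqrt{1+|\xi|^2},\qquad 0\leq s\leq s_0.
\end{equation}
The set $\{x\in J^+(\Sigma):\tau(x)\leq s_0\}$ is compact and contained in $I^-(q)$.
\end{proposition}

\begin{proof}
By proposition \ref{prop harnack}, $\psi<e^{3D}<S/2$. Hence $\Sigma\subset I^-(q)$. The inextendible geodesic $\gamma_y$ must leave the compact set $J^+(\Sigma)\cap J^-(q)$. So there is a first parameter $s_1>0$ in its domain at which $B_q(\gamma_y(s_1))=S/2$. On $[0,s_1]$ the inequality in \eqref{eq B upper} holds, by concavity and \eqref{eq normal}. Proposition \ref{prop harnack} now gives
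$$
S/2<e^{3D}(1+4s_1),
$$
and therefore $s_1>s_0$. The last set in the statement is closed, and it is contained in the image of $\Sigma\times[0,s_0]$ under $(y,s)\mapsto\gamma_y(s)$.
\end{proof}

\section{Initialization of the argument}\label{sec init}

\subsection{Choice of the time interval}

Let $c_0>0$ be a small universal constant, to be fixed in section \ref{sec conclusion}. Until then the constants $C$ do not depend on $c_0$. Set
\begin{equation}\label{eq constants}
\delta:=c_0\mu e^{-D},\qquad R:=e^{1/\delta},\qquad \Gamma:=100\,e^{3D}R\,\delta^{-2}.
\end{equation}
Since $\mu\leq4\pi/\Lambda$, we have $\delta\leq\delta\Lambda\leq4\pi c_0$. By $K\geq-1$ and the Bishop--Gromov inequality, $\Sigma$ is covered by sets $V_1,\dots,V_{\Ncal}$ of diameter at most $\delta^2$, with
\begin{equation}\label{eq cover}
\Ncal\leq Ce^D\delta^{-4}.
\end{equation}
We will prove that
\begin{equation}\label{eq goal}
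\tau<\Gamma^{\Ncal}\quad\text{on } J^+(\Sigma).
\end{equation}

Suppose that \eqref{eq goal} is false. For $0\leq j\leq\Ncal$, let $I_j$ be the set of indices $i$ such that $V_i$ meets $Z_{\Gamma^j}$. These are $\Ncal+1$ nested non-empty subsets of $\{1,\dots,\Ncal\}$. So $I_j=I_{j+1}$ for some $j<\Ncal$. We fix such a $j$ and put
$$
T:=\Gamma^j\geq1,\qquad S:=\Gamma T.
$$
For each $i\in I_j$ choose $p_i\in V_i\cap Z_S$, and let $q_i=\gamma_{p_i}(S)$. By construction,
\begin{equation}\label{eq net}
\text{every point of $Z_T$ is within distance $\delta^2$ of some $p_i$.}
\end{equation}
Proposition \ref{prop existence} applies to each $q_i$ with $s_0=3RT$. In particular
$$
\Omega:=\{T\leq\tau\leq3RT\}
$$
is compact and lies in every $I^-(q_i)$. The set $\Ucal$ of all arrival directions at points of $\Omega$ is compact too, since it is the image of a closed subset of $\Sigma\times[T,3RT]$. We define
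$$
b:=\min_{i\in I_j}B_{q_i}.
$$

\subsection{Basic bounds on the two distance functions}

For a unit timelike vector $u$, let $|\cdot|_u$ be the norm of the positive definite form $g+2u^\flat\otimes u^\flat$.

\begin{lemma}\label{lem basic}
On $\Omega$ we have $|b-\tau|\leq C\delta^2\tau$. At each $x\in\Omega$ the function $b$ has an upper support $\varphi$ such that $\Hess\varphi\leq g/S$ and, for all arrival directions $u,u'$ at $x$,
\begin{equation}\label{eq close}
|d\varphi+u^\flat|_u\leq C\delta,\qquad |u'-u|_u\leq C\delta.
\end{equation}
\end{lemma}

\begin{proof}
On $\Omega$ we have $\tau/S\leq\delta^2/30$. So \eqref{eq B lower} gives $b\geq(1-\delta^2)\tau$.

Write $x=\gamma_y(\tau)$, where $\tau=\tau(x)$. Then $y\in Z_T$, and by \eqref{eq net} there is an index $i$ with $\dist_h(y,p_i)\leq\delta^2$. For this index, proposition \ref{prop harnack} gives $\psi(y)+|\xi|^2\leq C\delta^2$. Since $\tau\geq1$, inequality \eqref{eq B upper} yields
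$$
b(x)\leq B_{q_i}(x)\leq(1+C\delta^2)\tau.
$$

Now let $q$ be one of the points $q_i$ for which $B_q(x)=b(x)$. Take $\varphi$, $\ell$ and $v$ as in \eqref{eq support B}. Then $\varphi$ is an upper support of $b$, and
$$
1\geq\frac{\ell^2}{S^2}=1-\frac{2b(x)}{S}\geq1-\delta^2.
$$
Let $u=\dot\gamma_y(\tau)$ be any arrival direction at $x$. The function $B_q\circ\gamma_y$ is concave on $[0,\tau]$ and non-negative at $0$. Its left derivative at $\tau$ is at least $d\varphi(u)$. Hence
$$
-\frac\ell S\,g(v,u)=d\varphi(u)\leq\frac{b(x)}{\tau}\leq1+C\delta^2.
$$
So the hyperbolic angle between $u$ and $v$ is at most $C\delta$. This holds for every arrival direction at $x$ with the same $v$, which proves \eqref{eq close}.
\end{proof}

\subsection{The smooth foliation}

\begin{proposition}\label{prop foliation}
There is a smooth foliation by closed spacelike surfaces $\Sigma_t$, $2T\leq t\leq RT$, with the following properties.
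\begin{itemize}
\item[(i)] Each $\Sigma_t$ is diffeomorphic to $\Sigma$, and $-\int_{\Sigma_t}g(Y,n)\,dA=m$.
\item[(ii)] On $\Sigma_t$ we have $|\tau-t|\leq C\delta t$, and the lapse satisfies $|N-1|\leq C\delta$.
\item[(iii)] Put $\tilde k:=k+(\delta/t)h$. There is a smooth function $f$ on $\Sigma_t$ such that
\begin{equation}\label{eq sandwich}
0\leq t\,\tilde k\leq\Hess_hf+(1+C\delta)h,\qquad |\nabla f|\leq C\delta t.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Let $O=\{T<\tau<3RT\}$ and $\Kcal=\{3T/2\leq\tau\leq2RT\}$. By lemma \ref{lem basic}, \eqref{eq support F} and the compactness of $\Ucal$, the functions $b$ and $-F$ are locally Lipschitz on $O$. They satisfy the hypothesis of lemma \ref{lem smoothing} with $c=1/S$ and $c=1$ respectively. Put $\beta=b_\vep$ and $\Phi=F_\vep$.

We claim that for small $\vep$, at each $x\in\Kcal$ and for each arrival direction $u$ at $x$,
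\begin{equation}\label{eq gradients}
|\beta-\tau|\leq C\delta^2\tau,\qquad |d\beta+u^\flat|_u\leq C\delta,\qquad |d\Phi+\tau u^\flat|_u\leq C\delta\tau.
\end{equation}
The first bound follows from uniform convergence. For the other two, let $|z|\leq\vep$ and let $u'$ be an arrival direction at $\Psi_z(x)$. Since $\Ucal$ is compact, any sequence of such pairs $(u,u')$ with $\vep\to0$ subconverges to a pair of arrival directions at a single point. By \eqref{eq close}, for small $\vep$ we therefore have, uniformly in $x$ and $z$,
$$
|\Psi_z^*(u'^\flat)-u^\flat|_u\leq C\delta,\qquad |\Psi_z^*\omega|_u\leq2|\omega|_{u'}\quad\text{for all covectors $\omega$ at }\Psi_z(x).
$$
Where $b$ or $F$ is differentiable, its differential equals that of its support. So for almost every $z$, the covectors $\Psi_z^*(db)$ and $\Psi_z^*(dF)$ obey the bounds claimed for $d\beta$ and $d\Phi$. Integration in $z$ proves \eqref{eq gradients}.

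By \eqref{eq gradients}, the gradient of $\beta$ is timelike on $\Kcal$, and $\beta$ increases to the future. For $2T\leq t\leq RT$, the set $\Sigma_t:=\{x\in\Kcal:\beta(x)=t\}$ lies in the interior of $\Kcal$. It is a smooth closed spacelike surface. Its lapse is $N=|g(\nabla\beta,\nabla\beta)|^{-1/2}$ and its future normal is $n=-N\nabla\beta$. This gives (ii), together with
\begin{equation}\label{eq Phi}
|n-u|_u\leq C\delta,\qquad |n(\Phi)-t|\leq C\delta t,\qquad |\nabla(\Phi|_{\Sigma_t})|\leq C\delta t.
\end{equation}

To prove (i), take a smooth future timelike vector field on $M$. Each of its inextendible integral curves meets $\Sigma$ exactly once. Afterwards $\tau$ increases along the curve, and the curve leaves the compact set $\{x\in J^+(\Sigma):\tau(x)\leq3RT\}$. So it crosses $\Kcal$ in one segment. On this segment $\beta$ increases strictly from a value below $2T$ to a value above $RT$. Thus the curve meets $\Sigma_t$ exactly once, transversally. It follows that $\Sigma_t$ is diffeomorphic to $\Sigma$ and that the two surfaces bound a compact region. The divergence theorem gives the equality of the fluxes of $Y$.

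To prove (iii), note that by \eqref{eq Phi} the normals $n$ stay in a compact set of unit timelike vectors which does not depend on $\vep$. So $\bar g$ and $h$ are comparable on $T\Sigma_t$, uniformly in $\vep$. Recall also that $1/S\leq\delta^2/t$. For small $\vep$, lemma \ref{lem smoothing} then gives, on $T\Sigma_t$,
$$
k=-N\Hess\beta\geq-\frac\delta t\,h,\qquad \Hess\Phi\geq-(1+\delta)h.
$$
The first inequality says that $\tilde k\geq0$. The second, together with \eqref{eq gauss} and \eqref{eq Phi}, gives
$$
(1-C\delta)\,t\,\tilde k\leq n(\Phi)\,\tilde k\leq\Hess_h\Phi+(1+C\delta)h.
$$
We divide by the constant $1-C\delta$ and take $f=(1-C\delta)^{-1}\Phi|_{\Sigma_t}$.
\end{proof}

The admissible size of $\vep$ depends on the spacetime. However, $\vep$ does not appear in the conclusions of proposition \ref{prop foliation}, and only these conclusions are used below.

\section{Estimates on the level surfaces}\label{sec levels}

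In this section all integrals are over $\Sigma_t$ with respect to $dA$, and $\rho$ and $P$ are evaluated on its normal. We write
$$
a(t):=A(t)/t^2.
$$
By \eqref{H1} we have $P\geq0$. The right-hand side of \eqref{H2} is thus non-negative, and proposition \ref{prop foliation}(i) gives
\begin{equation}\label{eq rho}
\int\rho^+\leq\Lambda\int P+m,\qquad \rho^+:=\max(\rho,0).
\end{equation}
We also note that $\det k=\det\tilde k-(\delta/t)\tr\tilde k+\delta^2/t^2$. Since $\tilde k\geq0$, this implies
\begin{equation}\label{eq det}
-\frac\delta t\tr\tilde k\leq\det k\leq\det\tilde k+\frac{\delta^2}{t^2}.
\end{equation}

\subsection{Upper bounds on the extrinsic curvature}

\begin{lemma}\label{lem upper}
For $2T\leq t\leq RT$,
\begin{equation}\label{eq upper}
0\leq\int\tr\tilde k\leq3ta,\qquad \int\det\tilde k\leq(1+C\delta)a+C\delta+C\delta\int P.
\end{equation}
\end{lemma}

\begin{proof}
Integrating the trace of \eqref{eq sandwich} gives $t\int\tr\tilde k\leq(2+C\delta)A$, which is the first bound.

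The determinant is monotone on non-negative symmetric forms. So \eqref{eq sandwich} and \eqref{eq bochner} give
$$
t^2\int\det\tilde k\leq\int\det\big(\Hess_hf+(1+C\delta)h\big)=(1+C\delta)^2A+\frac12\int K|\nabla f|^2.
$$
By \eqref{eq gauss} and \eqref{eq det}, $K\leq\rho^++(\delta/t)\tr\tilde k$. Moreover $|\nabla f|^2\leq C\delta^2t^2$. Using the first bound and \eqref{eq rho}, we find
$$
\int\det\tilde k\leq(1+C\delta)a+C\delta^2\Big(\Lambda\int P+m\Big).
$$
It remains to recall that $\delta\Lambda\leq1$ and $m<4\pi$.
\end{proof}

\subsection{Lower bound on the pressure}

\begin{lemma}\label{lem pressure}
For $2T\leq t\leq RT$ we have $\int P\geq\mu-3\delta a$.
\end{lemma}

\begin{proof}
The Gauss--Bonnet formula, \eqref{eq gauss}, \eqref{eq det} and \eqref{eq upper} give
$$
\int\rho=2\pi\chi+\int\det k\geq2\pi\chi-3\delta a.
$$
Combine this with \eqref{eq rho} and divide by $\Lambda\geq1$.
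\end{proof}

\section{Monotonicity estimate and conclusion}\label{sec conclusion}

We now study the quantity of \eqref{eq model} on the foliation of proposition \ref{prop foliation}:
$$
Q(t):=\frac{A(t)}{t^2}+\frac{H(t)}{t}.
$$

\begin{lemma}\label{lem Q}
For $2T\leq t\leq RT$,
\begin{equation}\label{eq Q}
0<\frac a2\leq Q\leq4a,\qquad tQ'\leq C\delta(1+Q)-\frac\mu2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\tr k=\tr\tilde k-2\delta/t$. So lemma \ref{lem upper} gives $-2\delta a\leq H/t\leq3a$, which proves the first assertion. It also gives $\int|\tr k|\leq4ta$. By \eqref{eq variation} and $|N-1|\leq C\delta$,
$$
A'\leq H+C\delta ta.
$$
Next, \eqref{eq variation}, \eqref{eq det} and lemma \ref{lem upper} give, for small $c_0$,
$$
\aligned
H'&\leq(2+C\delta)\int\det\tilde k+C\delta^2a-(1-C\delta)\int P\\
&\leq(2+C\delta)a+C\delta-\frac12\int P.
\endaligned
$$
By lemma \ref{lem pressure}, $H'\leq2a+C\delta(1+a)-\mu/2$. Therefore
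$$
tQ'=\frac{A'-H}{t}+H'-2a\leq C\delta(1+a)-\frac\mu2,
$$
and $a\leq2Q$ completes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm main}]
The leaves with $2T\leq t\leq3T$ lie in $\{0<\tau\leq4T\}$, and $N\geq1/2$. By the coarea formula and \eqref{eq volume},
$$
\int_{2T}^{3T}A(t)\,dt\leq Ce^DT^3.
$$
So there is $t_0\in[2T,3T]$ with $Q(t_0)\leq C_1e^D$, where $C_1$ is universal.

Let $C_2$ be the constant in \eqref{eq Q}. As long as $Q\leq2C_1e^D$, the definition \eqref{eq constants} of $\delta$ gives
$$
C_2\delta(1+Q)\leq C_2(1+2C_1)c_0\,\mu\leq\frac\mu4,
$$
provided $c_0$ is small. Then $tQ'\leq-\mu/4$ and $Q$ decreases, so this situation persists on all of $[t_0,RT]$. Since $\log(RT/t_0)\geq\log(R/3)\geq1/(2\delta)$, we obtain
$$
Q(RT)\leq C_1e^D-\frac{\mu}{8\delta}=\Big(C_1-\frac1{8c_0}\Big)e^D.
$$
We now fix $c_0$ small enough for all the preceding requirements and for $8c_0C_1<1$. Then $Q(RT)<0$, which contradicts lemma \ref{lem Q}. This proves \eqref{eq goal}.

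From \eqref{eq constants} we have $\log\Gamma\leq C/\delta$. With \eqref{eq cover}, and allowing $C$ to depend on the fixed constant $c_0$, this gives
$$
\log\Gamma^{\Ncal}\leq Ce^D\delta^{-5}\leq C\mu^{-5}e^{6D}.
$$
Every timelike curve in $J^+(\Sigma)$ has length at most $\sup\tau$, by \eqref{eq triangle}. The hypotheses are unchanged if we reverse the time orientation and replace $Y$ by $-Y$. So the same bound holds in $J^-(\Sigma)$, and every timelike curve in $M$ has length at most $2\Gamma^{\Ncal}$. Restoring $\kappa$ and increasing $C$ gives \eqref{eq bound}.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor matter}]
In case (i), $G$ is the integral of $V^\flat\otimes V^\flat$ over null vectors $V$ against a non-negative measure. It is positive semi-definite and trace-free. So \eqref{H1} holds and $\rho=P$. We take $\Lambda=1$ and $Y=0$.

For a fluid with unit velocity $U$ we have $G=(\epsilon+p)U^\flat\otimes U^\flat+pg$. This satisfies \eqref{H1} when $\epsilon,p\geq0$. With $W=-g(U,n)\geq1$,
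$$
\rho(n)=\epsilon+(\epsilon+p)(W^2-1),\qquad P(n)=2p+(\epsilon+p)(W^2-1).
$$
In case (iii), \eqref{H2} therefore holds with $Y=\varrho U$ and $\Lambda=\max(1,c/2)$, and $m<4\pi=2\pi\chi$. Case (ii) is the special case $\varrho=0$, $c=1/w$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor 3+1}]
Let $\hat G$ be the Einstein tensor of $M\times S^1$. The hypersurfaces $M\times\{\theta\}$ are totally geodesic, with unit normal $e_3=\lambda^{-1}\partial_\theta$. If $\lambda$ is constant, $G$ is the restriction of $\hat G$ to $TM$, so \eqref{H1} holds. If the timelike sectional curvatures are non-positive, then \eqref{eq tidal} holds on $M$, and this is again \eqref{H1}.

In both cases the contracted Gauss equation gives
$$
P-\rho=-\tfrac12\Scal_g=\hat G(e_3,e_3)\geq0.
$$
So theorem \ref{thm main} applies to $M$ with $\Lambda=1$ and $Y=0$. Finally, a timelike curve in $M\times S^1$ projects to a timelike curve in $M$ which is at least as long.
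\end{proof}

\end{document}
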